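\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}

\title[Gluck twist of satellite $2$-knots]{Gluck twist of satellite $2$-knots and spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Kim's theorem that the Gluck twist along a satellite $2$-knot is determined by the companion, the knot type of the pattern, and the parity of the degree. The proof compares two spin structures on the exterior of the pattern. It uses no diagrams, and the only property of the Gluck twist it needs is that it turns $S^4$ into a homotopy sphere.
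\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a $2$-knot, that is, a smoothly embedded $2$-sphere, with a product neighborhood $\nu(S)\cong S^2\times D^2$ in a smooth $4$-manifold $M$. The \emph{Gluck twist} $M_S$ is obtained by removing $\nu(S)$ and regluing it by the map $(x,\theta)\mapsto(r_\theta x,\theta)$ of $S^2\times S^1$, where $r_\theta$ is the rotation through $\theta$ about a fixed axis. Gluck \cite{Gluck} proved that $S^4_S$ is a homotopy $4$-sphere for every $S\subset S^4$. It is known to be the standard sphere for several families, among them ribbon $2$-knots \cite{Gluck}, twist spun knots \cite{Gordon,Pao}, and twist roll spins of knots with unknotting number one \cite{NS}.

This paper is about the Gluck twists of the following $2$-knots.

\begin{definition}
Let $C$ be a $2$-knot with a product neighborhood in a $4$-manifold $X$, and let $P$ be a $2$-knot in $S^4$. Choose an embedded loop $\gamma\subset S^4$ with a neighborhood $\nu(\gamma)$ disjoint from $P$, put $V=S^4-\Int\nu(\gamma)\cong S^2\times D^2$, and choose a diffeomorphism $\rho\colon V\to\nu(C)$. Then $K=\rho(P)$ is the \emph{satellite $2$-knot} with \emph{companion} $C$ and \emph{pattern} $(P,V)$. The \emph{degree} of $K$, or of $P\subset V$, is $[P]\in H_2(V)\cong\Z$. Up to sign, it is the linking number $\lk(\gamma,P)$.
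\end{definition}

Hughes, Kim and Miller \cite{HKM} treated satellites of degree zero and one, for a restricted class of patterns. Kim \cite{Kim} then proved the general statement. In it, $P$ is also regarded as a $2$-knot in a small ball $D^4\subset\nu(C)\subset X$, oriented by $\rho$.

\begin{theorem}[Kim]\label{main}
Let $K\subset X$ be a satellite $2$-knot with companion $C$ and pattern $(P,V)$.
\begin{enumerate}
\item If $K$ has even degree, then $X_K$ is diffeomorphic to $X_P$.
\item If $K$ has odd degree, then $X_K$ is diffeomorphic to $X_{C\#P}$.
\end{enumerate}
\end{theorem}

There are three proofs in \cite{Kim}, all based on banded unlink diagrams. The first builds a Kirby diagram of $S^4_P$, pulls $\gamma$ free of the diagram by slides and by isotopies through other Morse levels, and counts the changes of framing. The second writes $K$ as a tube sum of $P$ and parallel copies of $C$, and applies a theorem on Gluck twists of tube sums \cite{HMY,Melvin}. The third uses isotopies in $X\#\mathbb{C}P^2$ and the relation between Gluck and Price twists \cite{KSTY}.

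We give a proof that needs none of these tools. From Kim's first proof we take the idea of performing the twist in $S^4$ and then studying $\gamma$ as a framed loop in $S^4_P$. Framed loops were applied to Gluck twists earlier by Habiro, Marumoto and Yamada \cite{HMY}, and Lemma \ref{loops} below is standard. The simplification is that the framing of $\gamma$ never has to be computed. The spin structures of $S^4$ and $S^4_P$ differ on the exterior of $P$ by \emph{some} mod $2$ cohomology class, and whichever class it is, it detects at most the parity of the degree. So we may move $P$ by any isotopy of $S^4$, even across $\gamma$, provided that this parity is the same at the end.

\section{Proof of Main Theorem}

Let $M$ be a connected oriented $4$-manifold and $\Fr(M)$ its bundle of oriented tangent frames. Recall from \cite{Milnor} that a \emph{spin structure} is a class $s\in H^1(\Fr(M);\Z/2)$ which is nonzero on the fiber. One exists if $H^2(M;\Z/2)=0$, and any two differ by the pullback of a class in $H^1(M;\Z/2)$.

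\begin{definition}
A \emph{framed loop} in $M$ is an orientation-preserving embedding $e\colon S^1\times D^3\to M$. Its \emph{core} is its restriction to $S^1\times\{0\}$. The derivative of $e$ along the core is a loop in $\Fr(M)$, and we write $s(e)\in\Z/2$ for the value of a spin structure $s$ on this loop.
\end{definition}

An isotopy of $e$ changes the loop of frames by a homotopy, so it preserves $s(e)$. The converse holds when $M$ is simply connected; compare \cite[Sections 5.2 and 5.6]{GS}.

\begin{lemma}\label{loops}
Let $e,e'$ be framed loops in a closed simply connected $4$-manifold $M$ with spin structure $s$. If $s(e)=s(e')$, then $g\circ e'=e$ for some diffeomorphism $g$ of $M$.
\end{lemma}

\begin{proof}
The cores are homotopic, so in dimension four they are isotopic by general position. By uniqueness of tubular neighborhoods, we can therefore isotope $e'$ until $e'(\theta,x)=e(\theta,A_\theta x)$ for a loop $A$ in $SO(3)$. The two loops of frames now differ by the class of $A$ in the fiber, whose fundamental group is $\pi_1(GL_4^+(\mathbb{R}))=\pi_1(SO(3))=\Z/2$. Since $s$ is nonzero on the fiber and $s(e)=s(e')$, the loop $A$ is null-homotopic. Thus $e'$ is isotopic to $e$, and isotopy extension gives $g$.
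\end{proof}

\begin{lemma}\label{parity}
Let $P,P'\subset\Int V$ be $2$-knots which are isotopic in $S^4$ and whose degrees have the same parity. Then there is a diffeomorphism $S^4_{P'}\to S^4_P$ which is the identity on $\nu(\gamma)$.
\end{lemma}

\begin{proof}
Let $e$ be a framed loop with core $\gamma$ and image $\nu(\gamma)$. Let $h$ be the end of an ambient isotopy of $S^4$ with $h(P')=P$, and put $e'=h\circ e$. Both $e$ and $e'$ miss $P$. Taking $\nu(P)$ thin, we may assume that they lie in
\[
Y=S^4-\Int\nu(P),
\]
which is a submanifold of both $S^4$ and $S^4_P$. Their cores are homologous mod $2$ in $Y$, because $H_1(Y;\Z/2)\cong\Z/2$ is detected by linking with $P$, and
\[
\lk(h(\gamma),P)\equiv\lk(\gamma,P')\equiv\lk(\gamma,P)\pmod 2.
\]

Orient the homotopy sphere $S^4_P$ compatibly with $Y$, and let $s_0$ and $s_1$ be spin structures on $S^4$ and $S^4_P$. On $Y$ they differ by a class $a\in H^1(Y;\Z/2)$, so
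\[
s_1(e)-s_0(e)=\langle a,\gamma\rangle=\langle a,h(\gamma)\rangle=s_1(e')-s_0(e').
\]
But $s_0(e)=s_0(e')$, as $e$ and $e'$ are isotopic in $S^4$. Hence $s_1(e)=s_1(e')$, and Lemma \ref{loops} gives a diffeomorphism $g$ of $S^4_P$ with $g\circ e'=e$.

Finally, take $\nu(P')=h^{-1}(\nu(P))$, with the product structure transported by $h$. Then $h$ induces a diffeomorphism $\bar h\colon S^4_{P'}\to S^4_P$ with $\bar h\circ e=e'$. The composite $g\circ\bar h$ satisfies $g\circ\bar h\circ e=e$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The twist along $K=\rho(P)$ takes place inside $\nu(C)$, so
\[
X_K=\bigl(X-\Int\nu(C)\bigr)\cup_{\rho|_{\partial V}}\bigl(S^4_P-\Int\nu(\gamma)\bigr).
\]
Consequently $X_K\cong X_{\rho(P')}$ for every $P'$ as in Lemma \ref{parity}: use the identity on the first piece and the diffeomorphism of the lemma on the second. It remains to choose $P'$.

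(i) Shrink $P$, by an isotopy of $S^4$, to a $2$-knot $P_0$ in a small ball in $\Int V-\rho^{-1}(C)$. It has degree $0$, and $\rho(P_0)$ is $P\subset D^4\subset X$. If the degree of $K$ is even, take $P'=P_0$.

(ii) The sphere $U=\rho^{-1}(C)$ is unknotted in $S^4$. Indeed, it is parallel to a nonseparating sphere in $\partial\nu(\gamma)\cong S^1\times S^2$, and such a sphere is isotopic to $\{\mathrm{pt}\}\times S^2$, which bounds a $3$-ball in $\nu(\gamma)$. So the connected sum $U\#P_0$, formed inside $V$, is isotopic to $P$ in $S^4$. It has degree $\pm1$, and $\rho(U\#P_0)=C\#P$. If the degree of $K$ is odd, take $P'=U\#P_0$.
\end{proof}

\begin{remark}
The formula for the regluing map was never used. Lemma \ref{parity} holds, with the same proof and with degrees taken mod $2$, for any closed connected surface $P\subset\Int V$ and any replacement of $\nu(P)$ that turns $S^4$ into a closed simply connected spin manifold. The replacement along $P'$ is then the one transported by the isotopy.
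\end{remark}

\end{document}
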